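\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\kk}{\mathfrak k}
\newcommand{\hr}{{\rm hr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Universality of Symplectically Harmonic Numbers of Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the dimensions $h_k$ of symplectically harmonic cohomology depend on the symplectic form on a nilmanifold $M^{2m}$. In dimension six they vary for exactly ten types of nilmanifolds. We show that they vary for infinitely many irreducible types in every even dimension at least eight. We then prove a universality theorem. The numbers $h_{2m-2}$ and $h_{2m-1}/2$, considered on the set of all symplectic forms, realize every Zariski lower semicontinuous function defined over $\mathbb Q$, up to a constant. In every fixed degree or codegree where variation is possible, every real algebraic set defined over $\mathbb Q$ occurs as the jump locus. Consequently, in each such degree the question of Khesin and McDuff for nilmanifolds is complete for the existential theory of the reals.
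\end{abstract}

\begin{quote}
{\it Mathematics Subject Classification}: 53D05, 17B56, 22E25.

{\it Key words and phrases}: symplectically harmonic form, Lefschetz map, flexible nilmanifold, universality
\end{quote}

\section{Introduction}

Let $(M^{2m},\omega)$ be a closed connected symplectic manifold, and let $L$ denote multiplication by $[\omega]$ in the de Rham cohomology $H^*(M)$. Following Brylinski \cite{Br}, a form is {\it symplectically harmonic} if both the form and its symplectic star are closed. The classes that contain such a form make up a subspace $H^k_\hr(M,\omega)\subset H^k(M)$, whose dimension is written $h_k=h_k(M,\omega)$. By a theorem of Mathieu \cite{Ma}, reproved by Yan \cite{Yan}, the $h_k$ all equal the Betti numbers $b_k$ exactly when the Hard Lefschetz condition holds. In general they depend on $\omega$, and Khesin and McDuff asked the following (see \cite{Yan}).

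{\bf Question:} On which closed manifolds can $h_k$ change along a path of symplectic forms?

Such a manifold is called {\it $k$-flexible}. It is {\it flexible} if it is $k$-flexible for some $k$. The numbers $h_0,h_1,h_2,h_{2m}$ never change.

By the {\it type} of a nilmanifold we mean the isomorphism class of its real Lie algebra. The type is {\it irreducible} if this algebra is not a direct sum of two non-zero ideals. Yan showed that no nilmanifold of dimension four is flexible. Ib\'a\~nez, Rudyak, Tralle and Ugarte found five flexible types in dimension six \cite{IRTU1}, and asked for irreducible examples in higher dimensions. They later proved that there are exactly ten flexible types in dimension six \cite{IRTU2}; see also \cite{UV}. Flexible 2-step nilmanifolds of arbitrarily high dimension come from the work of Sakane and Yamada \cite{SY,Ym} and of Ugarte and Villacampa \cite{UV}. Recently Zheng \cite{Zh} computed all Lefschetz ranks of the symplectic nilmanifolds associated with acyclic quivers, and found that these too can vary. Simply connected flexible manifolds were constructed by Cho \cite{Cho}. These works treat particular families, which leads to a second question.

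{\bf Question:} How many flexible nilmanifolds are there beyond dimension six, and which functions of $\omega$ can the numbers $h_k$ be?

The first part has the following answer.

\begin{theorem}\label{count}
For every $m\ge4$ there are infinitely many irreducible types of flexible nilmanifolds of dimension $2m$. For $m\ge5$ they can be chosen 2-step.
\end{theorem}

Both bounds are optimal, since there are only finitely many 2-step types in dimension eight \cite{BDG}.

For the second part we need two definitions. Call $\varphi:\R^n\to\Z$ {\it upper semicontinuous} if it takes finitely many values and each set $\{\varphi\ge a\}$ is the zero set of a rational polynomial. An example is the indicator function of any real algebraic set defined over $\mathbb Q$. A {\it parametrization} of $M$ is a surjection $t$ from the set of {\it all} symplectic forms on $M$ onto $\R^n$, of the form
$$
t(\omega)=\bigl(\lambda_1[\omega]/\lambda_0[\omega],\dots,\lambda_n[\omega]/\lambda_0[\omega]\bigr).
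$$
Here the $\lambda_i$ are rational linear functionals on $H^2(M)$, and $\lambda_0$ vanishes on no symplectic class. Our main result is the following.

\begin{theorem}\label{main}
Let $\varphi:\R^n\to\Z$ be upper semicontinuous, and let $K\ge3$.

{\rm(i)} There is a 2-step nilmanifold $M^{2m}$, $m>K$, with a parametrization $t$ such that
$$
h_3(\omega)={\rm const}+\varphi(t(\omega)),\qquad h_{2m-2}(\omega)={\rm const}-\varphi(t(\omega)).
$$
Moreover, each of the numbers $h_k(\omega)$ and $h_{2m-k}(\omega)$ with $3\le k\le K$ is a strictly increasing function of $\varphi(t(\omega))$.

{\rm(ii)} There is a 4-step nilmanifold $M^{2m}$ with a parametrization $t$ such that
$$
h_{2m-1}(\omega)={\rm const}-2\varphi(t(\omega)).
$$

{\rm(iii)} Conversely, let $t$ be a parametrization of a nilmanifold $M^{2m}$. If $-h_{2m-1}/2$ or $-h_{2m-2}$, or in the 2-step case $h_3$, equals $\psi\circ t$, then $\psi$ is integer-valued and upper semicontinuous.
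\end{theorem}

The degrees omitted from (i) at the two ends of the range have to be omitted, because $h_{2m-1}$ is constant on a 2-step nilmanifold \cite{Ym}. Theorem \ref{main} also measures the difficulty of the first Question. Recall that $\exists\R$ is the class of decision problems that reduce in polynomial time to the solvability of polynomial systems over $\R$. It contains NP.

\begin{corollary}\label{hard}
Fix $k\ge3$ and $j\ge1$. Let a nilmanifold $M^{2m}$ be given by the rational structure constants of its Lie algebra. Deciding whether $M$ is $k$-flexible is $\exists\R$-complete, and so is deciding whether $M$ is $(2m-j)$-flexible.
\end{corollary}

We now indicate the methods. Theorem \ref{main} is a universality theorem in the spirit of Mn\"ev \cite{Mn}. Polynomials are encoded by linear matrices, as in Valiant \cite{Va}, and we make these matrices the closed 2-forms of a Lie algebra. The main obstacle is that the other cohomology classes of such an algebra are usually out of reach. We control them by building the algebra on expander graphs and estimating the Laplacian, in the manner of Garland \cite{Ga}. The Lefschetz ranks then become ranks of higher Hessians, as in the theory of Gorenstein algebras \cite{MW,GZ}. Our volume polynomials are linear in a large group of variables, like the Perazzo forms of that theory. What remains open is stated in Section 7.

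A square closes each proof. Placed directly after a statement, it marks a quoted result.

\section{Harmonic numbers and Lefschetz ranks}

\begin{theorem}[\cite{Yan,Ym,IRTU1}; see \cite{IRTU2}]\label{yam}
For $0\le j\le m$,
$$
H^j_\hr=\ker\{L^{m-j+1}:H^j\to H^{2m-j+2}\}+LH^{j-2}_\hr,\qquad H^{2m-j}_\hr=L^{m-j}H^j_\hr.\quad\square
$$
\end{theorem}

For $0\le i,j\le m$ of equal parity, let $\rho_{i,j}$ be the rank of the pairing
$$
H^i\times H^j\to\R,\qquad(\alpha,\beta)\mapsto\int_M\alpha\beta\,\omega^{m-(i+j)/2}.
$$
Equivalently, it is the rank of the power of $L$ from $H^i$ to $H^{2m-j}$. Put $\rho_{i,j}=0$ if an index is negative. Note that $\rho_{0,0}=\rho_{2,0}=1$. The next lemma restates Theorem \ref{yam} numerically; compare \cite{Ma,UV}.

\begin{lemma}\label{formula}
For $k\le m$, with sums over $j=k,k-2,\dots$,
$$
h_k=b_k-\sum_j(\rho_{j,j-2}-\rho_{j-2,j-2}),\qquad h_{2m-k}=\sum_j(\rho_{j,j}-\rho_{j,j-2}).
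$$
In particular $h_{2m-1}=\rho_{1,1}$, $h_{2m-2}=\rho_{2,2}$ and $h_3=b_3+\rho_{1,1}-\rho_{3,1}$.
\end{lemma}

\begin{proof}
Decompose $H^*$ into graded Jordan strings of $L$. Write $[a,b]$ for a string occupying the degrees $a,a+2,\dots,b$. By Theorem \ref{yam} and induction on the degree, $H^*_\hr$ is the sum of the strings with $a+b\le2m$. The number $\rho_{i,j}$ counts the strings of the relevant parity with $a\le i$ and $b\ge2m-j$.

Hence $\rho_{j,j-2}-\rho_{j-2,j-2}$ counts the non-harmonic strings with $a=j$, and $\rho_{j,j}-\rho_{j,j-2}$ counts the harmonic strings with $b=2m-j$. For $j\le k$ these are exactly the non-harmonic strings through degree $k$ and the harmonic strings through degree $2m-k$, respectively.
\end{proof}

Thus $h_{2m-2}$ is the rank at $[\omega]$ of the Hessian of the {\it volume polynomial} $a\mapsto\int a^m$ on $H^2(M)$.

\begin{corollary}\label{path}
If $h_k(M,\omega_0)\ne h_k(M,\omega_1)$ for two symplectic forms, then $M$ is $k$-flexible.
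\end{corollary}

\begin{proof}
Along $(1-s)\omega_0+s\omega_1$ all the ranks $\rho_{i,j}$ are constant outside a finite set of $s$. The resulting generic value of $h_k$ differs from the value at one of the end points. Near that end point the forms are symplectic.
\end{proof}

A nilpotent Lie algebra $\g$ with rational structure constants is the Lie algebra of a nilmanifold $M$ \cite{Mal}, and the complex $(\Lambda\g^*,d)$ computes the ring $H^*(M)$ \cite{No}. A class $a\in H^2(M)$ is symplectic if and only if $a^m\ne0$, and then its invariant representatives are symplectic. Since $h_k$ depends only on $[\omega]$, we work in $\Lambda\g^*$ from now on. We omit wedge signs and put $\g'=[\g,\g]$. A 2-form is closed if and only if
\begin{equation}\label{cocycle}
\omega([a,b],c)=\omega(a,[b,c])-\omega(b,[a,c]).
\end{equation}
In particular, {\it the centre is orthogonal to $\g'$ for every closed 2-form}.

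\begin{lemma}\label{top}
On a nilmanifold, $h_{2m-1}=2m-2\dim\g'+\rk(\omega|_{\g'})$.
\end{lemma}

\begin{proof}
Up to a non-zero factor, the pairing on $H^1$ is the bivector $\omega^{-1}$ restricted to the annihilator of $\g'$. So it is isomorphic to the restriction of $\omega$ to the $\omega$-orthogonal complement of $\g'$. That complement has dimension $2m-\dim\g'$, and it has the same radical as $\omega|_{\g'}$.
\end{proof}

We also use the elementary formula
\begin{equation}\label{block}
\rk\begin{pmatrix}G&B\\B'&0\end{pmatrix}=\rk B+\rk B'+\rk G_0,
\end{equation}
where $G_0$ is the bilinear form $G$ restricted to the left kernel of $B$ times the right kernel of $B'$.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The number $\rho_{1,1}$ is even, being the rank of a skew form. In the 2-step case it is constant, by Lemma \ref{top}. So it suffices to show that the image under $t$ of $\{a:a^m\ne0,\ \rho_{i,j}(a)\ge e\}$ is the complement of an algebraic set defined over $\mathbb Q$.

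This set of classes is the complement of the common zeros of some rational polynomials. A point $p\in\R^n$ lies outside its image exactly when these polynomials vanish identically on the linear space $\{\lambda_i=p_i\lambda_0\text{ for all }i\}$. That is a system of rational polynomial equations in $p$.
\end{proof}

\section{Infinitely many flexible nilmanifolds}

Theorem \ref{count} follows from Corollary \ref{path} and the two propositions below.

\begin{proposition}
Let $n\ge3$, let $\lambda_1,\dots,\lambda_n$ be distinct rational numbers, and put $\xi_i=x_1+\lambda_ix_2$. Define $\g$ by
$$
dx_1=dx_2=dy_i=0,\qquad dz_i=\xi_iy_i\quad(1\le i\le n).
$$
Then $\g$ is irreducible, $m=n+1$, and $h_{2m-2}$ takes the values $3n+1$ and $n+5$. For each $n\ge4$ these algebras represent infinitely many types.
\end{proposition}

\begin{proof}
A form $\sum w_iz_i$, with closed 1-forms $w_i$, is closed when $\sum w_i\xi_iy_i=0$. Since the $\xi_i$ are pairwise independent, this means $w_i\in\langle\xi_i,y_i\rangle$. So the classes in $H^2$ are
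$$
\sum_i(l_iy_i+c_i\xi_i)z_i+ax_1x_2+\sum_id_ix_2y_i+\sum_{i<j}b_{ij}y_iy_j .
$$
The volume polynomial is a linear combination, with non-zero coefficients, of the monomials
$$
a\prod_kl_k,\qquad c_id_i\prod_{k\ne i}l_k,\qquad b_{ij}c_ic_j\prod_{k\ne i,j}l_k .
$$
A monomial with three vanishing variables does not contribute to the Hessian.

Take $a=l_1=\dots=l_n=1$ and the other variables zero. The first monomial contributes $n+1$ to the rank, and the pairs $(c_i,d_i)$ contribute $2n$. Next take $b_{12}=c_1=c_2=l_3=\dots=l_n=1$ and the other variables zero. The monomial containing $b_{12}$ contributes $n+1$, and the pairs $(d_1,l_2)$, $(d_2,l_1)$ contribute $4$. Both classes are symplectic.

The only decomposable forms in $d\g^*$ are the multiples of the $\xi_iy_i$. Hence $\g$ determines the set of planes $P_i=\langle\xi_i,y_i\rangle$. It therefore determines the lines $P_k\cap(P_i+P_j)=\R\xi_k$, and so the set $\{\lambda_i\}\subset\R P^1$ up to projective equivalence. For $n\ge4$ this gives infinitely many types.

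If $\g=\g_1\oplus\g_2$, each $P_i$ lies in $\g_1^*$ or in $\g_2^*$. Any two of the $\xi_i$ are independent and any three are dependent, so all the $P_i$ lie in the same summand. They span all closed 1-forms, so the other summand is zero.
\end{proof}

\begin{proposition}
For rational $\mu\in(1/6,1/2)$, define an 8-dimensional algebra by
$$
dx_i=0,\quad dp_i=x_1x_2,\quad du_i=x_ip_i,\quad dz_i=x_iu_i+\mu(p_1p_2+x_2u_1+x_1u_2),
$$
where $i=1,2$. These algebras are irreducible, have non-constant $h_6$, and represent infinitely many types.
\end{proposition}

\begin{proof}
Give $x,p,u,z$ the weights $1,2,3,4$. Then $d$ preserves weight, and $d^2=0$. Since $b_1=3$, a decomposition would have a one-dimensional summand. But the centre has no component of weight 1 or 2, so it lies in $\g'$. Thus $\g$ is irreducible.

The centre is orthogonal to $\g'$, so a closed 2-form of weight at least 6 has the shape $(p_1-p_2)(\alpha z_1+\beta z_2)+\kappa u_1u_2$. The coefficients of $p_2x_1u_1$ and $p_1x_2u_2$ in its differential give $\alpha=\beta=0$, and then $\kappa=0$. The top form has weight 20. Hence the volume polynomial depends only on the part of weight 5, say $\sum A_{ij}x_iz_j+\sum B_{ij}p_iu_j$. This part is closed exactly when, for some $e,f,g,h$,
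$$
A=\begin{pmatrix}e/\mu-g&g\\h&f/\mu-h\end{pmatrix},\qquad B=\begin{pmatrix}2e-h&f\\-e&g-2f\end{pmatrix}.
$$
Put $e=a+a'$, $f=a-a'$, $g=b+b'$, $h=b-b'$. The volume polynomial is a multiple of $\det A\det B$, and so of $Q_1Q_2$, where $Q_i=q_i-q_i'$ and
$$
\begin{aligned}
q_1&=a(a-2\mu b),&q_1'&=a'^2-2\mu a'b',\\
q_2&=(3a-b)(a-b),&q_2'&=3a'^2+4a'b'+b'^2.
\end{aligned}
$$
On the plane $a'=b'=0$ the Hessian has two diagonal blocks. The first is the Hessian of $q_1q_2$, which is generically non-degenerate. The second is proportional to $\sigma q_1'+q_2'$, where $\sigma=q_2/q_1$. It is degenerate exactly when
\begin{equation}\label{roots}
\mu^2\sigma^2-(1+4\mu)\sigma+1=0 .
\end{equation}
This equation has real non-zero roots $\sigma_1,\sigma_2$. The zeros of $q_1$ and $q_2$ interlace, so $q_2/q_1$ takes every real value. Hence there are symplectic classes with $h_6=4$ and with $h_6\le3$.

Both $Q_i$ are non-degenerate, hence irreducible. So the type determines the finite set of ratios of the roots of $\det(\sigma Q_1+Q_2)$. This set contains $\sigma_1/\sigma_2$, and $(\sigma_1+\sigma_2)^2/\sigma_1\sigma_2=(4+1/\mu)^2$ by (\ref{roots}). Thus each type occurs for only finitely many $\mu$.
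\end{proof}

\section{Two-step nilmanifolds with prescribed cohomology in small degrees}

A {\it chain} in the variables $T_1,\dots,T_r$ is a sequence of polynomials
$$
v_0=1,\qquad v_k=T_{e(k)}\sum_{j<k}a_{kj}v_j\quad(1\le k\le N),
$$
with $1\le e(k)\le r$ and $a_{kj}\in\mathbb Q$. We attach a 2-step Lie algebra to each chain.

Let $q\ge\max(5,N^2)$ be a prime, and put $\Gamma=\{(s,s^2):s\in\F_q^*\}\subset\F_q^2$. We need two facts about this parabola.

(a) The sets $\pm\Gamma,\pm2\Gamma$ are pairwise disjoint. Indeed, for $\alpha,\beta\in\F_q^*$ and $\gamma,\gamma'\in\Gamma$, the equation $\alpha\gamma=\beta\gamma'$ forces $\gamma=\gamma'$ and $\alpha=\beta$.

(b) For $\alpha,\beta\in\F_q^*$ and $w\ne0$, the equation $\alpha\gamma-\beta\gamma'=w$ has at most two solutions. Indeed, eliminating the parameter of $\gamma'$ leaves a non-zero polynomial of degree at most two in the parameter of $\gamma$.

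Let $X$ have a basis $x_{e,i},u_0,\dots,u_N$, and let $Z$ have a basis $z_{e,i},y_1,\dots,y_N$, where $0\le e\le r$ and $i\in\F_q^2$. Choose distinct $i_1,\dots,i_N\in\F_q^2$, and put
$$
\alpha_k=\sum_{j<k}a_{kj}u_j,\qquad
\eta_{e,i}=\sum_{\gamma\in\Gamma}\bigl(x_{e,i+2\gamma}\,x_{e,i+\gamma}+x_{e,i+\gamma}\,x_{e,i-\gamma}\bigr).
$$
For $\tau\in\R$, define $\n_\tau$ by $\n_\tau^*=X\oplus Z$, $dX=0$ and
$$
\begin{aligned}
dy_k&=\sum_ix_{0,i}\,x_{e(k),i+i_k},\\
dz_{0,i}&=\eta_{0,i}+\tau\sum_ku_k\,x_{e(k),i+i_k},\\
dz_{e,i}&=\eta_{e,i}+\tau\sum_{e(k)=e}\alpha_k\,x_{0,i-i_k}\qquad(e\ge1).
\end{aligned}
$$
Shifting $i$ by $\gamma$ in the second term of $\eta_{e,i}$ gives, for any numbers $a_i$,
\begin{equation}\label{edge}
\sum_ia_ix_{e,i}\eta_{e,i}=\sum_{i,\gamma}(a_i-a_{i+\gamma})\,x_{e,i}\,x_{e,i+2\gamma}\,x_{e,i+\gamma}.
\end{equation}
Taking all $a_i=1$, one sees that the forms
$$
\omega_0=\sum_ix_{0,i}z_{0,i}+\tau\sum_ku_ky_k,\qquad
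\omega_e=\sum_ix_{e,i}z_{e,i}-\tau\sum_{e(k)=e}\alpha_ky_k\quad(e\ge1)
$$
are closed. For $\tau\ne0$, rescaling the $u_k$ identifies $\n_\tau$, together with these forms, with $\n_1$.

\begin{proposition}\label{gen}
There is an absolute constant $C_0$ with the following property. If $q\ge C_0K^8$, then every closed form of degree at most $K$ on $\n_1$ is cohomologous to a polynomial in the elements of $X$ and in $\omega_0,\dots,\omega_r$.
\end{proposition}

It suffices to prove this for $\n_0$. Indeed, the span of the polynomials and the exact forms of a given degree lies in $\ker d$ for every $\tau$. For $\tau$ near $0$ the dimension of this span cannot drop, and that of $\ker d$ cannot rise. So equality at $\tau=0$ implies equality for small $\tau\ne0$. {\it For the rest of this section, $\tau=0$.}

Let $\xi_p$ run over the given basis of $X$. Put $D=2(q-1)$, and let $\zeta_\nu$ run over the elements $z_{e,i}/\sqrt D$ and $y_k/q$. Declare the $\xi_p$ and $\zeta_\nu$ orthonormal. By (a), no monomial occurs twice in the forms $\eta_{e,i}$ and $dy_k$ taken together. Hence the forms $\beta_\nu=d\zeta_\nu$ are orthonormal. Write $\beta_\nu=\frac12\sum\beta_\nu^{pp'}\xi_p\xi_{p'}$ with skew coefficients, and define a symmetric operator $T$ on $X\otimes Z$ by
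$$
T_{p\nu,p'\nu'}=\sum_k\beta_\nu^{p'k}\beta_{\nu'}^{pk}.
$$
For a form $\alpha$, let $\alpha^*$ be the adjoint of left multiplication by $\alpha$. We have $d=\sum\beta_\nu\zeta_\nu^*$ and
$$
[\beta_{\nu'}^*,\beta_\nu]=\delta_{\nu\nu'}-\sum_{p,p'}T_{p\nu,p'\nu'}\,\xi_{p'}\xi_p^*.
$$
So for $\psi\in\Lambda^aX\otimes\Lambda^bZ$, with $\psi_{p\nu}=(\xi_p\zeta_\nu)^*\psi$, we obtain
\begin{equation}\label{lap}
\|d\psi\|^2+\|d^*\psi\|^2=\sum_\nu\|\beta_\nu^*\psi\|^2+b\|\psi\|^2-\sum T_{p\nu,p'\nu'}\langle\psi_{p\nu},\psi_{p'\nu'}\rangle.
\end{equation}
In particular $\|d\psi\|^2=\langle(1-T)\psi,\psi\rangle$ on $X\otimes Z$. Put $\sigma_e=\omega_e/\|\omega_e\|$, and let $P$ be the orthogonal projection onto the span of the $\sigma_e$.

\begin{lemma}\label{gap}
$\|T-P\|=O(q^{-1/4})$, with an absolute constant.
\end{lemma}

\begin{proof}
Call $p\nu$ {\it diagonal} if it corresponds to a pair $(x_{e,i},z_{e,i})$. The absolute sum of the row $p\nu$ of $T$ is at most $\sum_kA_\nu(k)B_p(k)$, where
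$$
A_\nu(k)=\sum_{p'}|\beta_\nu^{p'k}|,\qquad B_p(k)=\sum_{\nu'}|\beta_{\nu'}^{pk}|\le D^{-1/2}.
$$
If $\xi_p=x_{e,j}$, then $B_p(k)$ vanishes unless $\xi_k=x_{e,j'}$ with $j'-j\in\pm\Gamma\cup\pm2\Gamma$, or $\xi_k$ is one of at most $N$ partners of $\xi_p$ in the forms $dy$. If $\xi_p$ is one of the $u_j$, then $B_p=0$.

Suppose $\nu$ corresponds to some $y_k$. Then $A_\nu\le1/q$, so the row sum is at most $(4(q-1)+N)/(q\sqrt D)=O(q^{-1/2})$.

Suppose $\nu$ corresponds to $z_{e,i}$. Then $A_\nu\le2D^{-1/2}$, and $A_\nu$ is supported on the $x_{e,j'}$ with $j'-i\in\Gamma\cup2\Gamma\cup-\Gamma$. So a diagonal row has sum at most 3. In a non-diagonal row, (b) shows that at most $24+N$ indices $k$ contribute, and the sum is $O(q^{-1/2})$.

The norm of a matrix is at most the geometric mean of its largest absolute row sum and its largest absolute column sum. Since $T$ is symmetric, it therefore differs by $O(q^{-1/4})$ from its compression to the diagonal coordinates.

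By (a), the monomials on the right of (\ref{edge}) are distinct. So, for each $e$, the compression is the averaging operator
$$
(a_i)\mapsto\Bigl(D^{-1}\sum_\gamma(a_{i+\gamma}+a_{i-\gamma})\Bigr).
$$
Its eigenvectors are the characters of $\F_q^2$. The trivial character has eigenvalue 1 and corresponds to $\sigma_e$. By the evaluation of quadratic Gauss sums, the other eigenvalues have modulus at most $(\sqrt q+1)/(q-1)$.
\end{proof}

Let $\mathcal R$ be the subalgebra generated by $X$ and the $\sigma_e$.

\begin{lemma}\label{boson}
If $\psi\in\Lambda^aX\otimes\Lambda^bZ$ is orthogonal to $\mathcal R$ and $b\ge1$, then
$$
\sum_e\|\sigma_e^*\psi\|^2\le(b-1)\|\psi\|^2 .
$$
\end{lemma}

\begin{proof}
The forms $\psi_e=\sigma_e^*\psi$ are again orthogonal to $\mathcal R$. If $b=1$ they lie in $\Lambda X\subset\mathcal R$, so they vanish.

Let $b\ge2$ and $S=\sum\|\psi_e\|^2$. The $\sigma_e$ involve disjoint sets of variables, so $[\sigma_f^*,\sigma_e]=0$ for $e\ne f$. The operator $[\sigma_e^*,\sigma_e]$ is 1 minus $q^{-2}$ times the degree in the variables of $\sigma_e$, so it is at most 1. Also $\sigma_f^*\psi_e=\sigma_e^*\psi_f$. By induction on $b$,
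$$
\Bigl\|\sum_e\sigma_e\psi_e\Bigr\|^2\le S+\sum_{e,f}\|\sigma_f^*\psi_e\|^2\le(b-1)S .
$$
Since $S=\langle\psi,\sum\sigma_e\psi_e\rangle$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gen}]
Choose $C_0$ so that $\eps=\|T-P\|\le K^{-2}$. If the claim fails, there is a non-zero form $\psi$ of some bidegree $(a,b)$, $a+b\le K$, which is orthogonal to $\mathcal R$ and satisfies $d\psi=d^*\psi=0$. Necessarily $b\ge1$. Since $\sum\|\psi_{p\nu}\|^2=ab\|\psi\|^2$, formula (\ref{lap}) and Lemma \ref{boson} give
$$
0\ge b\|\psi\|^2-\sum_e\|\sigma_e^*\psi\|^2-\eps ab\|\psi\|^2\ge(1-\eps ab)\|\psi\|^2>0,
$$
a contradiction.
\end{proof}

\section{Variation of $h_k$ and $h_{2m-k}$ in a fixed range of degrees}

Here we prove Theorem \ref{main}(i). Write $\varphi$ as a constant plus the sum of the indicator functions of the zero sets of rational polynomials $f_1,\dots,f_C$. Take $r=n'+C$ variables $w_1,\dots,w_{n'},s_1,\dots,s_C$, with $n'=\max(2n,C)$. Put
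$$
t_i=w_i-w_{n+i}\quad(1\le i\le n),\qquad g_p(w)=f_p(t)^{K+1}.
$$
Let $d_0$ bound the degrees of the $g_p$. List the polynomials
\begin{equation}\label{chain}
w^\alpha\prod_p(s_pg_p)^{\beta_p},\qquad|\beta|\le K,\quad|\alpha|\le K+(K-|\beta|)d_0,
\end{equation}
in order of increasing $|\beta|$, and then of increasing $|\alpha|$. This list is a chain $v_0,\dots,v_N$. Indeed, a term with $\beta_p>0$ is $s_p$ times a combination of terms with smaller $|\beta|$, and the terms with $\beta=0$ are monomials.

Choose $q$ as in Proposition \ref{gen}, with $Q=q^2\ge2K$. Let $M$ be a nilmanifold with Lie algebra $\n_1\oplus\R$, and let $\theta$ be the closed 1-form of the last summand. Then $m=\dim X=(r+1)Q+N+1$ and $\dim Z=m-1$. In degrees at most $K$, the ring $H^*(M)$ is generated by $X$, $\theta$ and the $\omega_e$. In particular, every class in $H^2(M)$ is represented by a form
\begin{equation}\label{class}
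\omega=\omega_l+\xi\theta+\sigma,\qquad\omega_l=\sum_el_e\omega_e,\quad\xi\in X,\quad\sigma\in\Lambda^2X .
\end{equation}
Exact 2-forms lie in $\Lambda^2X$, so the $l_e$ are rational linear functionals on $H^2(M)$. Put
$$
F_\xi(l)=\frac1{(m-1)!}\int\xi\theta\,\omega_l^{m-1},\qquad W(l)=l_0^N\prod_{e=0}^rl_e^Q .
$$

\begin{lemma}\label{normal}
With a suitable normalization of the integral,
$$
F_{x_{e,i}}=0,\qquad F_{u_k}(l)=W(l)\,v_k(l_1/l_0,\dots,l_r/l_0).
$$
A vector $l$ comes from a symplectic class if and only if all $l_e\ne0$. If {\rm(\ref{class})} is symplectic, it has the same numbers $h_k$ as $\omega_l+u_0\theta$.
\end{lemma}

\begin{proof}
Write $\omega_l=\sum A(z)z$, summing over the basis of $Z$. Then
$$
A(z_{e,i})=l_ex_{e,i},\qquad A(y_k)=l_0u_k-l_{e(k)}\alpha_k .
$$
Up to sign, $F_\xi$ is the determinant of $\xi$ and the vectors $A(z)$. For $\xi=u_0$ this determinant is triangular and equals $W$. The functional $x_{e,i}\mapsto0$, $u_k\mapsto v_k(l/l_0)$ kills every $A(z)$ and sends $u_0$ to 1. This gives the formulas.

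Since $\deg v_k\le N$, every $F_\xi$ is divisible by all the $l_e$. Also $\int\omega^m=m!\,F_\xi(l)$, and $F_{u_0}=W$. This gives the second claim.

If $\omega$ is symplectic, then $\xi$ and the $A(z)$ form a basis of $X$, and so do $u_0$ and the $A(z)$. Write
$$
\sigma=\sum A(z)b_z+\xi b,\qquad\xi=\kappa u_0+\sum\kappa_zA(z),
$$
with $b_z,b\in X$ and $\kappa\ne0$. Consider the automorphism which fixes $X$ and sends $z\mapsto z+b_z+\kappa_z(\theta+b)$ and $\theta\mapsto\kappa(\theta+b)$. It commutes with $d$ and takes $\omega_l+u_0\theta$ to $\omega$. So the two classes have the same ranks $\rho_{i,j}$.
\end{proof}

It follows that $t_i=(l_i-l_{n+i})/l_0$ is a parametrization of $M$. After scaling, we may assume that $\omega=\omega_l+u_0\theta$ with $l=(1,w,s)$.

Let $P^j$ be the space of homogeneous polynomials of degree $j$ in the symbols $\omega_e$. Let it act on functions of $l$ by $\omega_e\mapsto\partial_e=\partial/\partial l_e$. For $i+j\le K$, consider the pairing
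$$
P^j\times(X\otimes P^i)\to\R,\qquad(D,\xi\otimes D')\mapsto(DD'F_\xi)(l).
$$
Denote its rank by $\pi(j,i)$ and its kernel in $P^j$ by $E(j,i)$.

\begin{lemma}\label{ranks}
In degrees at most $K$,
$$
\begin{aligned}
\rho_{2j+1,2j'+1}&=\pi(j,j')+\pi(j',j),\\
\rho_{2j,2j'}&=\pi(j,j'-1)+\pi(j',j-1)+\mu(j,j')\qquad(j,j'\ge1).
\end{aligned}
$$
Here $\mu(j,j')$ is the rank of $(D,D')\mapsto(DD'W)(l)$ on $E(j,j'-1)\times E(j',j-1)$.
\end{lemma}

\begin{proof}
Each term of $\omega$ and of $\omega_e$ has one factor from $X$ and one from $Z\oplus\R\theta$. The top form has $m$ factors of each kind. Let $D\in P^j$. Then $\xi_1\cdots\xi_a\theta^bD$ has zero integral against powers of $\omega$ unless $a=b\le1$. In the two remaining cases,
$$
\int D\,\omega^{m-j}=(m-j)!\,(DW)(l),\qquad
\int\xi\theta D\,\omega^{m-1-j}=(m-1-j)!\,(DF_\xi)(l).
$$
So in degree $2j+1$ only $\theta P^j$ and $XP^j$ contribute, and the pairing has two antidiagonal blocks. In degree $2j$ only $P^j$ and $X\theta P^{j-1}$ contribute, and the pairing has the shape (\ref{block}).
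\end{proof}

Let $I$ be the set of those variables $s_p$ for which $f_p(t)=0$, and put $c=|I|$. Thus $c$ equals $\varphi(t)$ up to a constant.

\begin{lemma}\label{jets}
The dimension of $E(j,i)$ is the number of monomials of degree at most $j$ in $r$ variables whose degree in $c$ chosen variables exceeds $i$. Moreover $\mu(j,j)=\dim E(j,j-1)$.
\end{lemma}

\begin{proof}
We take jets at the point $l$ along the hyperplane $l_0=1$. The terms of (\ref{chain}) which involve a variable from $I$ have zero $K$-jet. The other terms do not depend on the variables in $I$. They include all monomials of degree at most $K$ in the functions $w_i$ and $s_pg_p$ with $s_p\notin I$. These functions are local coordinates in the remaining variables. So the $v_k$ span exactly the $K$-jets of the functions independent of $I$.

Split the coordinates as $l=(l_I,l')$. Let $l_I^Q$ denote the product of the $Q$-th powers of the coordinates in $I$, and put $Q'=m-1-cQ\ge2K$. Then the $F_\xi$ span the same $K$-jets as the space $l_I^Q\,\R[l']_{Q'}$, where the subscript denotes homogeneous polynomials of that degree. We may therefore use this space to compute $E(j,i)$. Its derivatives of order $i$ span
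\begin{equation}\label{der}
\bigoplus_{|\beta|\le i}l_I^{Q-\beta}\,\R[l']_{Q'-i+|\beta|}.
\end{equation}
By Euler's identity, the derivatives of order $j$ at $l$ of a homogeneous polynomial of given degree at least $j$ carry the same information as its $j$-jet. So $\dim E(j,i)$ is the codimension of (\ref{der}) in the space of $j$-jets. Divide by the unit $l_I^Q$ and use $1/s_p$, for $s_p\in I$, as local coordinates. We are left with the jets of degree at most $i$ in these $c$ coordinates. This proves the first claim. In particular
$$
\dim E(j,j-1)=\binom{c+j-1}{j}.
$$

For the second claim, let $\partial=\sum_{e\notin I}l_e\partial_e$, with the coefficients frozen at our point. If $G(l')$ is homogeneous of degree $d$, then $(\partial^kG)(l)=G(l)\,(d/dy)^ky^d|_{y=1}$. Let $D$ be a homogeneous polynomial of degree $j$ in $\partial$ and the $\partial_e$ with $e\in I$. Let it act on functions of $(l_I,y)$ through $\partial\mapsto d/dy$. By (\ref{der}), $D\in E(j,j-1)$ if and only if $D$ kills, at the point $(l_I,1)$, all derivatives of order $j-1$ of $l_I^Qy^{Q'}$.

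This monomial is a multiple of the volume polynomial of $(\mathbb CP^Q)^c\times\mathbb CP^{Q'}$. So the condition says that $D$ is a primitive class of degree $2j$ for the class with coordinates $(l_I,1)$. All these coordinates are non-zero. After changing the signs of some generators, that class is K\"ahler, so Hard Lefschetz holds for it.

Hence the primitive classes form a space of dimension $\binom{c+j-1}{j}$, which must be all of $E(j,j-1)$, and the Lefschetz pairing on it is non-degenerate. Since $W=l_I^QG(l')$ with $G(l)\ne0$, this pairing is a non-zero multiple of $(DD'W)(l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Put $A_j=\binom{c+j-1}{j}$, so that $A_1=c$. By Lemma \ref{jets}, $E(j,i)=0$ for $i\ge j$, and
$$
\dim E(j,j-1)=A_j,\qquad\dim E(j,j-2)=A_j+(r-c+1)A_{j-1}\quad(j\ge2).
$$
Write $\equiv$ for equality up to a constant independent of $\omega$. Lemma \ref{ranks} gives $\rho_{2j+1,2j+1}\equiv0$ and
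$$
\rho_{2j+1,2j-1}\equiv\rho_{2j,2j}\equiv-A_j\quad(j\ge1),
$$
$$
\rho_{2j,2j-2}\equiv-A_j-(r-c+1)A_{j-1}\quad(j\ge2).
$$
Now Lemma \ref{formula} gives $h_{2m-2}\equiv-c$ and
$$
\begin{aligned}
h_{2j+1}\equiv h_{2m-2j-1}&\equiv\sum_{i=1}^jA_i&&(j\ge1),\\
h_{2j}&\equiv\sum_{i=2}^j\bigl(A_i+(r-c)A_{i-1}\bigr)&&(j\ge2),\\
h_{2m-2j}&\equiv(r-c)c+\sum_{i=3}^j(r-c+1)A_{i-1}&&(j\ge2).
\end{aligned}
$$
In particular $h_3\equiv c$. For $i\ge1$, the ratio $A_i/c$ is positive and non-decreasing in $c\ge1$. Since $r\ge2C$, both $(r-c)c$ and $(r-c+1)c$ are strictly increasing for $0\le c\le C$. Hence all three expressions are strictly increasing in $c$.
\end{proof}

\section{Variation of $h_{2m-1}$}

For Theorem \ref{main}(ii) we need a greater step length. We start from the algebra $\kk$ with
$$
[e_1,e_2]=e_4,\quad[e_1,e_4]=e_5,\quad[e_1,e_5]=[e_2,e_3]=[e_2,e_4]=e_6 .
$$
This is the flexible type $(0,0,0,12,14,15+23+24)$ of \cite{IRTU1}. It carries the closed forms
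$$
\kappa_1=e_1^*e_6^*+e_2^*e_5^*-e_3^*e_4^*,\qquad\kappa_2=e_2^*e_6^*-e_4^*e_5^* .
$$
For a finite-dimensional commutative algebra $R$ with unit, we write $e_i^a=e_i\otimes a\in\kk\otimes R$ and $e_i=e_i^1$.

\begin{lemma}\label{tensor}
Let $\Omega$ be a closed 2-form on $\kk\otimes R$, and put $\psi(a)=\Omega(e_2,e_6^a)$. The rank of $\Omega$ on $\kk'\otimes R$ is twice the rank of the form $(a,b)\mapsto\psi(ab)$.
\end{lemma}

\begin{proof}
The central elements $e_6^a$ lie in the radical of the restriction. Apply (\ref{cocycle}) with $e_5^a=[e_1,e_4^a]$ and $e_4^a=[e_1^a,e_2]$. This gives
$$
\Omega(e_5^a,e_5^b)=0,\qquad\Omega(e_4^a,e_5^b)=-\psi(ab),
$$
$$
\Omega(e_4^a,e_4^b)=\Omega(e_1^a,e_6^b)-\Omega(e_2,e_5^{ab}).
$$
Using $e_6^b=[e_2^b,e_3]$, we also get $\Omega(e_1^a,e_6^b)=\Omega(e_4^{ab},e_3)$. Thus $\Omega(e_4^a,e_4^b)$ is both symmetric and skew in $a,b$, so it vanishes.
\end{proof}

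\begin{lemma}\label{pencil}
There are rational symmetric matrices $S_0,\dots,S_n$ such that the matrix $S(t)=S_0+\sum t_jS_j$ has rank ${\rm const}-\varphi(t)$.
\end{lemma}

\begin{proof}
By taking block sums, we may assume that $\varphi$ is the indicator function of $\{f=0\}$. Choose a chain $v_0,\dots,v_N$ of monomials in $t$ whose span contains $f$. Let $B(t)$ be the $(N+1)\times N$ matrix with columns $u_k-t_{e(k)}\alpha_k$. It has rank $N$, and its left kernel is spanned by $v=(v_k(t))$. Since $v_0=1$, there is a constant rational symmetric matrix $G$ with $v^{\top}Gv=f$. By (\ref{block}), the symmetric matrix with blocks $G,B,B^\top,0$ has rank $2N+1-\varphi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Regard the $S_j$ as bilinear forms on a space $U$. Let
$$
R_0=\R1\oplus U\oplus\langle\tau_0,\dots,\tau_n\rangle,\qquad uu'=\sum_jS_j(u,u')\tau_j,
$$
with $\tau_jU=0$ and $\tau_j\tau_k=0$. Let $R=R_0\oplus R_0^*$ be the extension in which the dual module $R_0^*$ is an ideal of square zero. The functional $\tr(a+\ell)=\ell(1)$ makes the form $\tr(ab)$ non-degenerate.

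For $t\in\R^n$, define $\psi_t\in R^*$ to vanish on $1$, $U$ and $R_0^*$, with $\psi_t(\tau_0)=1$ and $\psi_t(\tau_j)=t_j$. The form
$$
\omega_t(e_i^a,e_j^b)=\kappa_1(e_i,e_j)\tr(ab)+\kappa_2(e_i,e_j)\psi_t(ab)
$$
on $\kk\otimes R$ is closed. It is also non-degenerate. Indeed, pairing a vector of the radical with $e_1^b,e_3^b,e_2^b,e_5^b,e_4^b,e_6^b$, in this order, kills its six components one at a time.

Let $c_1,\dots,c_J$ be a rational basis of $e_6\otimes(R_0^*\oplus\R\tau_0)$. The functionals $\chi_k=\omega_t(c_k,\cdot)$ do not depend on $t$, and they vanish on $\kk'\otimes R$. We now enlarge the algebra so that these functionals are forced, up to a common non-zero factor.

Let $\bb$ be the algebra of Section 4 formed by the generators $x_i=x_{0,i}$ and $z_i=z_{0,i}$ alone. Let $a_i,b_i$ be the dual basis, and put $\omega_\bb=\sum x_iz_i$. Take $q>J+1$ large enough for Proposition \ref{gen} with $r=N=0$ and $K=2$. Then every closed 2-form on $\bb$ is $\lambda\omega_\bb$ plus a form in the $x_i$.

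Mark distinct indices $i_1,\dots,i_J$. Define an endomorphism $\delta$ of $(\kk\otimes R)\oplus\bb$ by
$$
\delta a_{i_k}=c_k,\qquad\delta h=-\sum_k\chi_k(h)\,b_{i_k}\quad(h\in\kk\otimes R),
$$
and by zero on the other basis vectors of $\bb$. It kills the derived algebra and takes values in the centre, so it is a derivation. It also annihilates $\omega_t+\omega_\bb$ for every $t$. Put
$$
\g=\bigl(\R\delta\ltimes((\kk\otimes R)\oplus\bb)\bigr)\oplus\R .
$$
This algebra is rational and 4-step, and $\g'=(\kk'\otimes R)\oplus\langle b_i\rangle$. With $\theta$ dual to the last summand, the forms $\Omega_t=\omega_t+\omega_\bb+\delta^*\theta$ are symplectic.

Now let $\Omega$ be any symplectic form on $\g$, and let $\lambda$ be the coefficient of $\omega_\bb$ in $\Omega|_\bb$. The $q-1$ pairs $\{i+\gamma,i-\gamma\}$ are disjoint, so one of them contains no marked index. Thus $b_i$ is, up to sign, the bracket of two unmarked vectors $a_j$. These commute with $\kk\otimes R$, with $\delta$ and with the last summand. By (\ref{cocycle}), $\Omega(b_i,\cdot)=\lambda\omega_\bb(b_i,\cdot)$ on all of $\g$. Hence $\lambda\ne0$.

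Applying (\ref{cocycle}) to $\delta$, $a_{i_k}$ and $h\in\kk\otimes R$ gives
$$
\Omega(c_k,h)=-\Omega(a_{i_k},\delta h)=\lambda\chi_k(h).
$$
So the functional $\psi(a)=\Omega(e_2,e_6^a)$ vanishes on $R_0^*$, and $\psi(\tau_0)=\lambda$. Since $[e_2,e_6^a]=0$, the numbers $\psi(\tau_j)$ depend only on $[\Omega]$. Thus $t_j=\psi(\tau_j)/\psi(\tau_0)$ is a parametrization, and it takes $\Omega_t$ to $t$.

The form $\psi(ab)$ descends to $R_0$. There the $\tau_j$ pair only with $1$, and the restriction to $U$ is $\lambda S(t)$. By (\ref{block}), its rank is $2+\rk S(t)$. The $b_i$ are central, so Lemma \ref{tensor} gives $\rk(\Omega|_{\g'})=4+2\rk S(t)$. Lemmas \ref{top} and \ref{pencil} complete the proof.
\end{proof}

\section{Recognizing flexibility}

\begin{proof}[Proof of Corollary \ref{hard}]
Deciding whether an integer polynomial $f$ of degree at most four has a real zero is $\exists\R$-complete \cite{BSS,SS}. Let $\varphi$ be the indicator function of the zero set of $f^2+t_0^2$, where $t_0$ is a new variable. Then $\varphi$ is non-constant exactly when $f$ has a real zero. Take $K=\max(k,j)$. By Theorem \ref{main} and Corollary \ref{path}, this happens exactly when the corresponding nilmanifold is flexible in the degree considered.

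Here $C=1$, and all degrees are bounded in terms of $K$. So the chains have polynomial length, the prime $q$ can be taken polynomially bounded, and the structure constants are computed in polynomial time. This proves hardness.

For membership, Corollary \ref{path} reduces the problem to the existence of two closed non-degenerate elements of $\Lambda^2\g^*$ with different values of the harmonic number. By Lemma \ref{formula}, this number is determined by boundedly many ranks $\rho_{a,b}$ with $a,b\le K$. Bases of the closed forms of these degrees are computable in polynomial time. Up to a non-zero factor, the pairing is the contraction of $\alpha\beta$ with the power $(a+b)/2$ of the bivector $\omega^{-1}$.

Take the two forms and their inverses as unknowns. A prescribed rank is witnessed by invertible matrices that bring the pairing to normal form. A disjunction over the polynomially many possible tuples of ranks now gives an existential formula of polynomial size.
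\end{proof}

Our results have two limits. First, $K$ is chosen before $M$, and we have no control of the degrees near $m$. So Corollary \ref{hard} does not determine the complexity of flexibility when all degrees are allowed at once. Second, outside the degrees $3$, $2m-2$ and $2m-1$ we prescribe the level sets of $h_k$ and their order, but not the sizes of the jumps. This leaves the following questions.

{\bf Question:} Can every real algebraic set defined over $\mathbb Q$ be the jump locus of the whole vector $(h_0,\dots,h_{2m})$ of a nilmanifold? For fixed $k\ge4$, can $h_k$ be an arbitrary Zariski constructible function defined over $\mathbb Q$, up to a constant?

\end{document}
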